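# VANDERMONDE DETERMINANTS, CYCLIC COVERS, AND CONFORMAL BLOCKS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that three line bundles on $\overline{M}_{0,n}$ are isomorphic: a level one $\mathfrak{sl}_r$ conformal block bundle, the pullback of the GIT polarization for points on a rational normal curve, and the $r^{\text{th}}$ power of the determinant of a Hodge eigenbundle for cyclic covers. This result is due to Fedorchuk and to Giansiracusa and Gibney, and Bolognesi and Giansiracusa gave a unified proof by factorization. We exhibit sections of each bundle that have no fixed divisor and are given on the interior by the same products of Vandermonde determinants. Matching these sections defines the isomorphisms. The proof uses no F-curves, factorization rules, Chern class formulae, or four-point degrees.

## 1. Introduction

In this paper we compare three line bundles attached to weighted points on the line by writing down their sections. We work over $\mathbb{C}$. Throughout, we fix $n\geq 4$, $r\geq 2$, and $\underline{c}\in\mathbb{Z}^n$ with $0\leq c_i<r$ and $r\mid\sum c_i$, and we define $d$ by

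$$\sum_{i=1}^n c_i=r(d+1).$$

### 1.1. Three line bundles.

The first bundle comes from conformal field theory [TUY89]. The Lie algebra $\mathfrak{sl}_r$, the level $1$, and the weights $(\omega_{c_1},\ldots,\omega_{c_n})$, where $\omega_0=0$, determine a bundle of conformal blocks $\mathbb{V}$ on $\overline{M}_{0,n}$. It has rank one [Fak12, §5.2].

The second comes from invariant theory. Placing $n$ distinct points of $\mathbb{P}^1$ on the rational normal curve of degree $d$ defines a map on $M_{0,n}$, which extends [Gia13, Theorem 1.1] to a morphism

$$\varphi:\overline{M}_{0,n}\to Q:=(\mathbb{P}^d)^n/\!\!/_{\underline{c}}\,\mathrm{SL}_{d+1}.$$

The *GIT bundle* is $\mathcal{G}:=\varphi^*\mathcal{O}(1)$, where $\mathcal{O}(1)$ is the descent of $\mathcal{O}(c_1,\ldots,c_n)$.

The third comes from the cyclic covers $y^r=\prod(x-z_i)^{c_i}$ and their admissible limits [Fed11]. The group $\mu_r$ splits their Hodge bundle into eigenbundles. The *cyclic bundle* $\Sigma$ is the determinant of the eigenbundle for the unit character $\zeta\mapsto\zeta$.

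Our purpose is to give a direct proof of the following result, [BG12, Theorem 1.7].

**Theorem 1.1.** *The line bundles $\mathbb{V}$, $\mathcal{G}$, and $\Sigma^{\otimes r}$ on $\overline{M}_{0,n}$ are isomorphic.*

If $\underline{c}=0$, then $\mathbb{V}$ is trivial, the Hodge bundle is zero, and $\mathcal{G}$ is trivial by convention. We therefore assume $d\geq 0$.

The isomorphism $\mathbb{V}\cong\mathcal{G}$ is due to Giansiracusa and Gibney [GG12, Theorem 3.2], and $\mathbb{V}\cong\Sigma^{\otimes r}$ is due to Fedorchuk [Fed11, Theorem 4.5]. Both proofs compare degrees on F-curves and appeal to Keel's description of the Chow groups of $\overline{M}_{0,n}$. Bolognesi and Giansiracusa [BG12] construct attaching maps for GIT quotients and for cyclic covers, and deduce that the three bundles restrict to the boundary by the same rule. Keel's theorem then reduces the problem to $n=4$, where they quote three separate degree computations. One can also compare $\mathbb{V}$ and $\Sigma$ through closed formulae for their classes; see [Fed13, §3]. In all these approaches, the class of $\mathbb{V}$ comes from Fakhruddin's Chern class formula, and hence from the residues of the KZ connection [Fak12].

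### 1.2. Vandermonde products.

By a *tableau* we mean an $r$-tuple $J=(J_1,\ldots,J_r)$ of $(d+1)$-element subsets of $\{1,\ldots,n\}$ such that each $i$ lies in exactly $c_i$ of them. To a tableau we attach a product of Vandermonde determinants,

$$F_J(z):=\prod_{a=1}^r\ \prod_{\substack{i<j\\ i,j\in J_a}}(z_j-z_i).$$

We show that each of the three bundles has sections $s_J$, with no common divisor of zeros, such that $s_J/s_K=F_J/F_K$ on $M_{0,n}$. This property determines a line bundle. For $\mathbb{V}$ the sections are images of standard basis tensors. For $\mathcal{G}$ they are the classical tableau functions. For $\Sigma^{\otimes r}$ they are

$$F_J(z)\,\Big(\frac{dx}{y}\wedge\frac{x\,dx}{y}\wedge\cdots\wedge\frac{x^{d-1}dx}{y}\Big)^{\otimes r}.$$

Only the last case requires a computation at the boundary, and that computation is the substitution $x=tu$.

Several ingredients have appeared before. When all $c_i=1$, the linear form in §3 is proportional to the conformal block found by Rimányi and Varchenko [RV09]. We write it as one determinant, as in the free fermion model or skew Howe duality, so that the level condition follows from row operations. Belkale, Gibney, and Mukhopadhyay [BGM13] relate conformal block bundles to one another by comparing quotients of a constant bundle over $M_{0,n}$ alone. Lemma 4.1 is a case of a theorem of Howard [How05], also proved there with matroids. The construction in Lemma 2.1, and an equivalent of the inequality in Proposition 5.3, were used by Fedorchuk [Fed13, §3] to show that a divisor given by a closed formula is base point free. Finally, the shape of our sections of $\Sigma^{\otimes r}$ is familiar from Thomae formulae [Nak97]. The contribution here is to find the same sections in all three bundles directly from their constructions, so that no divisor class has to be computed.

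## 2. Vandermonde systems on $\overline{M}_{0,n}$

In this section we isolate the property shared by the three bundles and show that it characterizes them.

### 2.1. Preliminaries.

Let $Z\subseteq\mathbb{C}^n$ be the set of $n$-tuples of distinct numbers, and write $z\mapsto[z]$ for the smooth surjection $Z\to M_{0,n}$. No $F_J$ vanishes at a point of $Z$. For $I\subseteq\{1,\ldots,n\}$, put $c_I:=\sum_{i\in I}c_i$. If $2\leq|I|\leq n-2$, let $\Delta_I$ be the corresponding boundary divisor. We write $m_+:=\max(m,0)$.

**Lemma 2.1.** *For every $I\subseteq\{1,\ldots,n\}$ there is a tableau $J$ such that the numbers $|J_a\cap I|$ differ from one another by at most one. In particular, tableaux exist.*

*Proof.* List the indices, beginning with those in $I$ and writing each $i$ exactly $c_i$ times in succession. Deal the $r(d+1)$ entries of this list cyclically to $J_1,\ldots,J_r$. Since $c_i\leq r$, no set receives an index twice. The first $c_I$ entries are shared as evenly as possible. □

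### 2.2. Main definition.

**Definition 2.2.** A *Vandermonde system* on a line bundle $L$ over $\overline{M}_{0,n}$ is a family of global sections $s_J$, indexed by the tableaux, such that:

(V1) for each $z\in Z$, some isomorphism of the fiber $L_{[z]}$ with $\mathbb{C}$ sends $s_J$ to $F_J(z)$ for all $J$;

(V2) there is no boundary divisor along which all the $s_J$ vanish.

**Proposition 2.3.** *If $(s_J)$ and $(s'_J)$ are Vandermonde systems on $L$ and $L'$, then there is an isomorphism $L\to L'$ sending $s_J$ to $s'_J$ for all $J$.*

*Proof.* By (V1), $\theta:=s'_J/s_J$ is a nowhere vanishing section of $L'\otimes L^{-1}$ over $M_{0,n}$, independent of $J$. Along a boundary divisor we have $\operatorname{ord}s'_J=\operatorname{ord}\theta+\operatorname{ord}s_J$. Taking the minimum over $J$ and using (V2) gives $\operatorname{ord}\theta=0$. Since $\overline{M}_{0,n}$ is smooth, $\theta$ extends to an isomorphism. □

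## 3. Conformal blocks

Here we construct a Vandermonde system on $\mathbb{V}$.

### 3.1. The genus zero presentation.

The representation with highest weight $\omega_{c}$ is $\bigwedge^c\mathbb{C}^r$. Set

$$\Lambda:=\bigotimes_{i=1}^n\bigwedge\nolimits^{c_i}\mathbb{C}^r,\qquad T_z:=\sum_{i=1}^n z_iE_{1r}^{(i)}\in\operatorname{End}(\Lambda),$$

where $E^{(i)}_{1r}$ is the action on the $i^{\text{th}}$ factor of the matrix unit $E_{1r}$, a highest root vector of $\mathfrak{sl}_r$. We use the standard presentation of conformal blocks in genus zero:

(a) There is a natural surjection $\Lambda\otimes\mathcal{O}\to\mathbb{V}$ on $\overline{M}_{0,n}$ [Fak12, proof of Lemma 2.5].

(b) For $z\in Z$, the kernel of $\Lambda\to\mathbb{V}_{[z]}$ is $\mathfrak{sl}_r\Lambda+T_z^2\Lambda$ [Bea96, Proposition 4.1], [FSV94].

### 3.2. A determinant.

For $z\in Z$, define a linear form $\Psi_z$ on $\Lambda$ by

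$$\Psi_z\Big(\bigotimes_{i=1}^n v_{i1}\wedge\cdots\wedge v_{ic_i}\Big):=\det\big(z_i^k\,v_{ij}^{(a)}\big),$$

where $v^{(a)}$ is the $a^{\text{th}}$ coordinate of $v\in\mathbb{C}^r$. The columns of the matrix are indexed by the pairs $(i,j)$, and the rows by the pairs $(a,k)$ with $1\leq a\leq r$ and $0\leq k\leq d$. There are $r(d+1)$ of each.

**Lemma 3.1.** *The form $\Psi_z$ factors through $\mathbb{V}_{[z]}$.*

*Proof.* An element $g\in\mathrm{SL}_r$ multiplies the matrix by $g\otimes\mathrm{id}_{d+1}$, which has determinant one. Hence $\Psi_z$ kills $\mathfrak{sl}_r\Lambda$.

The operator $\exp(tT_z)$ replaces $v^{(1)}_{ij}$ by $v^{(1)}_{ij}+tz_iv^{(r)}_{ij}$, so it changes only the rows $(1,k)$. For $k<d$, it adds $t$ times row $(r,k+1)$ to row $(1,k)$, which does not affect the determinant. The remaining row $(1,d)$ has degree at most one in $t$. Thus $\Psi_z\circ\exp(tT_z)$ has degree at most one in $t$, and so $\Psi_z\circ T_z^2=0$. Now apply (b). □

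**Proposition 3.2.** *The bundle $\mathbb{V}$ is generated by a Vandermonde system.*

*Proof.* Let $e_1,\ldots,e_r$ be the standard basis of $\mathbb{C}^r$. A basis of $\Lambda$ is given by the tensors

$$e_J:=\bigotimes_{i=1}^n\ \bigwedge_{a\,:\,i\in J_a}e_a,$$

where $J=(J_1,\ldots,J_r)$ runs over tuples of subsets, of any sizes, such that each $i$ lies in exactly $c_i$ of them. The matrix computing $\Psi_z(e_J)$ has $|J_a|$ columns supported in the $d+1$ rows $(a,k)$, and these form the block $(z_i^k)_{0\leq k\leq d,\ i\in J_a}$.

If $J$ is not a tableau, then some $|J_a|$ exceeds $d+1$, so $\Psi_z(e_J)=0$. If $J$ is a tableau, then the blocks are square Vandermonde matrices, so $\Psi_z(\pm e_J)=F_J(z)$ for a sign independent of $z$. In that case let $s_J$ be the image of $\pm e_J$ in $\mathbb{V}$.

Since $F_J(z)\neq 0$ and $\mathbb{V}$ has rank one, Lemma 3.1 shows that $\Psi_z$ induces an isomorphism $\mathbb{V}_{[z]}\cong\mathbb{C}$. This gives (V1). The images of the other basis tensors vanish on $M_{0,n}$, hence everywhere. By (a), the $s_J$ generate $\mathbb{V}$, which gives (V2). □

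## 4. Point configurations

Here we treat the GIT bundle. Represent a point of $(\mathbb{P}^d)^n$ by nonzero vectors $p_1,\ldots,p_n\in\mathbb{C}^{d+1}$. Each tableau gives an invariant section of $\mathcal{O}(c_1,\ldots,c_n)$,

$$[J]:=\prod_{a=1}^r\det(p_i: i\in J_a),$$

where the indices in each determinant are taken in increasing order.

**Lemma 4.1.** *The sections $[J]$ have no common zero on the semistable locus. Hence $\mathcal{O}(1)$ is a line bundle on $Q$, and they generate it.*

*Proof.* A semistable configuration satisfies $\sum_{p_i\in W}c_i\leq r\dim W$ for every vector subspace $W\subseteq\mathbb{C}^{d+1}$ [DH98, Example 3.3.24]. The Rado–Horn theorem ([Hor55]; see also [Edm65]) states that a finite list of vectors can be partitioned into $r$ linearly independent sublists if and only if every subspace $W$ contains at most $r\dim W$ of its entries.

Apply this to the list in which $p_i$ occurs $c_i$ times. The list has $r(d+1)$ entries, so each of the $r$ sublists is a basis. Their index sets form a tableau $J$ with $[J]\neq 0$. The second assertion follows because $Q$ is the Proj of the ring of invariants, in which the $[J]$ have degree one. □

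**Proposition 4.2.** *The sections $\varphi^*[J]$ form a Vandermonde system on $\mathcal{G}$.*

*Proof.* The point $\varphi([z])$ is represented by the vectors $p_i=(1,z_i,\ldots,z_i^d)$, at which $[J]=F_J(z)$. This gives (V1), and Lemma 4.1 gives (V2). □

**Remark 4.3.** We used nothing about $\varphi$ on the boundary except that it exists, and even this follows from the above. The $[J]$ generate an ample line bundle, so they define a finite morphism $Q\to\mathbb{P}^N$. By Proposition 3.2, the composite $M_{0,n}\to Q\to\mathbb{P}^N$ extends to $\overline{M}_{0,n}$. The closure of $M_{0,n}$ in $\overline{M}_{0,n}\times_{\mathbb{P}^N}Q$ is finite and birational over the normal variety $\overline{M}_{0,n}$, so it is the graph of a morphism.

## 5. Cyclic covers

In this section we construct sections of $\Sigma^{\otimes r}$ on the interior and find their orders along the boundary.

### 5.1. Eigenforms.

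For $z\in Z$, let $C_z$ be the smooth projective model, possibly disconnected, of $y^r=\prod(x-z_i)^{c_i}$. These curves and their limits are parameterized by a proper stack of admissible $\mu_r$-covers with coarse space $\overline{M}_{0,n}$; see [ACV03] and [Fed11, §2]. The Hodge bundle and $\Sigma$ are defined on this stack. An automorphism of a cover acts over each component of the base curve by an element of $\mu_r$. Its order therefore divides $r$, which is why $\Sigma^{\otimes r}$ is a line bundle on $\overline{M}_{0,n}$ itself.

We let $\mu_r$ act so that $dx/y$ has the unit character; the opposite convention is treated in Remark 5.4. The eigenforms are then the holomorphic forms $f(x)\,dx/y$ with $f\in\mathbb{C}(x)$.

At a point over $z_i$ with ramification index $e$, the form $dx/y$ has order $e-1-ec_i/r$, an integer between $0$ and $e-1$. Over the other finite points it has order $0$. So holomorphy over $\mathbb{C}$ means that $f$ is a polynomial. Over $\infty$ the cover is unramified and $dx/y$ has order $d-1$. Thus the eigenspace has the basis

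$$\eta_k:=x^{k-1}\frac{dx}{y},\qquad 1\leq k\leq d.$$

Set $\sigma:=\eta_1\wedge\cdots\wedge\eta_d$, with $\sigma=1$ if $d=0$.

**Lemma 5.1.** *The product $F_J\,\sigma^{\otimes r}$ descends from $Z$ to a nowhere vanishing section $s_J$ of $\Sigma^{\otimes r}$ over $M_{0,n}$.*

*Proof.* Suppose that $x'=(\alpha x+\beta)/\ell(x)$ carries $z$ to $z'\in Z$, where $\ell(x)=\gamma x+\delta$ and $\alpha\delta-\beta\gamma=1$. Choose $\kappa$ with $\kappa^r=\prod\ell(z_i)^{c_i}$. Since

$$x'-z_i'=\frac{x-z_i}{\ell(x)\ell(z_i)},$$

the formula $y'=y/(\kappa\,\ell(x)^{d+1})$ identifies $C_z$ with $C_{z'}$. Under this identification,

$$\eta'_k=\kappa\,(\alpha x+\beta)^{k-1}\ell(x)^{d-k}\,\frac{dx}{y}.$$

As $\mathrm{SL}_2$ acts with determinant one on binary forms of degree $d-1$, we get $\sigma'=\kappa^d\sigma$. On the other hand, $z_i$ occurs in $dc_i$ of the linear factors of $F_J$, so $F_J(z')=\kappa^{-rd}F_J(z)$. The powers of $\kappa$ cancel in $F_J\,\sigma^{\otimes r}$. □

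### 5.2. Orders along the boundary.

**Lemma 5.2.** *With $m_a:=|J_a\cap I|$, the order of $s_J$ along $\Delta_I$ is*

$$(1)\qquad \sum_{a=1}^r\binom{m_a}{2}-\sum_{k=1}^d(c_I-rk)_+.$$

*Proof.* Fix distinct nonzero numbers $w_1,\ldots,w_n$, and consider the arc

$$z_i=tw_i\quad(i\in I),\qquad z_i=w_i\quad(i\notin I).$$

Its stable limit at $t=0$ has two components, with coordinates $x$ and $u:=x/t$. Near the node the family has equation $x\cdot u^{-1}=t$. So the arc crosses $\Delta_I$ transversally, at a point of no other boundary divisor. Since the divisor of $s_J$ is supported on the boundary, we may compute its order on this arc. There $F_J$ has order $\sum_a\binom{m_a}{2}$.

Adjoin a root of $t$, so that $t^{1/r}$ is defined and the covers extend to a family $Y$ of admissible covers. We keep the normalization $\operatorname{ord}t=1$. The Hodge bundle is the direct image of the relative dualizing sheaf $\omega$, a line bundle on the normal surface $Y$. Hence a form $\eta=\sum b_k(t)\eta_k$ is a regular section of the Hodge bundle exactly when it has no pole along any component of the central fiber. Each such component lies over the $x$-line or the $u$-line, and the cover is étale at its generic point.

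At a generic point over the $x$-line, $y$ is a unit and $dx$ generates $\omega$. The powers of $x$ are linearly independent on the component, so $\eta$ has order $\min_k\operatorname{ord}b_k$.

At a generic point over the $u$-line, $\tilde y:=t^{-c_I/r}y$ is a unit, because

$$\tilde y^{\,r}=\prod_{i\in I}(u-w_i)^{c_i}\prod_{i\notin I}(tu-w_i)^{c_i}.$$

Here $du$ generates $\omega$, and $\eta_k=t^{k-c_I/r}\,u^{k-1}du/\tilde y$. So $\eta$ has order $\min_k(\operatorname{ord}b_k+k-c_I/r)$.

Therefore $\eta$ is regular if and only if $\operatorname{ord}b_k\geq(c_I/r-k)_+$ for every $k$. In other words, the forms $t^{(c_I/r-k)_+}\eta_k$ are a basis of the eigenbundle at $t=0$. It follows that $\sigma^{\otimes r}$ has order $-\sum_{k=1}^d(c_I-rk)_+$. □

**Proposition 5.3.** *The $s_J$ extend to a Vandermonde system on $\Sigma^{\otimes r}$.*

*Proof.* We have $\binom{m}{2}=\sum_{k=1}^d(m-k)_+$ for $0\leq m\leq d+1$, and $\sum_a m_a=c_I$. So (1) equals

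$$\sum_{k=1}^d\Bigg[\sum_{a=1}^r(m_a-k)_+-\Big(\sum_{a=1}^r(m_a-k)\Big)_+\Bigg].$$

Each bracket is nonnegative, so $s_J$ is regular on $\overline{M}_{0,n}$. For the tableau of Lemma 2.1 and any fixed $k$, no two of the numbers $m_a-k$ have opposite signs, so every bracket is zero. This gives (V2). The trivialization $\sigma^{\otimes r}$ gives (V1). □

**Remark 5.4.** The proposition also holds for the conjugate character, whose eigenforms are the $f(x)\,y\,dx$. Let $S:=\{i:c_i>0\}$, and put $\bar c_i:=r-c_i$ for $i\in S$ and $\bar c_i:=0$ otherwise. The function $\bar y:=y^{-1}\prod_{i\in S}(x-z_i)$ satisfies $\bar y^{\,r}=\prod(x-z_i)^{\bar c_i}$. So the conjugate eigenbundle is the one treated above for the weights $\bar c_i$.

Taking complements, $\bar J_a:=S\setminus J_a$, matches the tableaux for the two weight vectors. By inclusion–exclusion,

$$F_{\bar J}=F_J\prod_{\substack{i<j\\ i,j\in S}}(z_j-z_i)^{r-c_i-c_j}.$$

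The last factor is independent of $J$. Hence a Vandermonde system for the weights $\bar c_i$ is also one for the weights $c_i$.

## 6. Conclusion

We now combine the three constructions.

*Proof of Theorem 1.1.* By Propositions 3.2, 4.2, and 5.3, each of $\mathbb{V}$, $\mathcal{G}$, and $\Sigma^{\otimes r}$ carries a Vandermonde system. By Proposition 2.3 they are isomorphic, by isomorphisms that match these systems. □

The two main inputs of the proof in [BG12] now follow as consequences.

### 6.1. Factorization.

The factorization theorem for conformal blocks [Fak12, Proposition 2.4] expresses $\mathbb{V}|_{\Delta_I}$ as an exterior product of two bundles of the same kind. Their weights are $((c_i)_{i\in I},\,c_{I^c}\bmod r)$ and $((c_i)_{i\notin I},\,c_I\bmod r)$. By Theorem 1.1, the same rule holds for $\mathcal{G}$ and $\Sigma^{\otimes r}$; compare [BG12, Proposition 5.2].

### 6.2. Four points.

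Let $n=4$ and $c_1\leq\cdots\leq c_4$. If $d\neq1$, then $Q$ is a point and the three bundles have degree zero. If $d=1$, then (1) says that the order of $s_J$ at $\Delta_{\{1,j\}}$ is $\#\{a:J_a=\{1,j\}\}-(c_1+c_j-r)_+$. Summing over $j=2,3,4$ and using $c_1+c_3\leq r$, we find the common degree

$$c_1-(c_1+c_4-r)_+=\min\{c_1,\,r-c_4\}.$$

This recovers the three formulae collected in [BG12, Theorem 5.4].

## References

[ACV03] D. Abramovich, A. Corti, and A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003), 3547–3618.

[Bea96] A. Beauville, *Conformal blocks, fusion rules and the Verlinde formula*, Israel Math. Conf. Proc. 9 (1996), 75–96.

[BGM13] P. Belkale, A. Gibney, and S. Mukhopadhyay, *Vanishing and identities of conformal blocks divisors*, arXiv:1308.4906.

[BG12] M. Bolognesi and N. Giansiracusa, *Factorization of point configurations, cyclic covers, and conformal blocks*, arXiv:1208.4019.

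[DH98] I. Dolgachev and Y. Hu, *Variation of geometric invariant theory quotients*, Publ. Math. IHÉS 87 (1998), 5–56.

[Edm65] J. Edmonds, *Minimum partition of a matroid into independent subsets*, J. Res. Nat. Bur. Standards 69B (1965), 67–72.

[Fak12] N. Fakhruddin, *Chern classes of conformal blocks*, Contemp. Math. 564 (2012), 145–176; arXiv:0904.2918.

[Fed11] M. Fedorchuk, *Cyclic covering morphisms on $\overline{M}_{0,n}$*, arXiv:1105.0655.

[Fed13] M. Fedorchuk, *New nef divisors on $\overline{M}_{0,n}$*, arXiv:1308.5993.

[FSV94] B. Feigin, V. Schechtman, and A. Varchenko, *On algebraic equations satisfied by hypergeometric correlators in WZW models. I*, Comm. Math. Phys. 163 (1994), 173–184.

[Gia13] N. Giansiracusa, *Conformal blocks and rational normal curves*, J. Algebraic Geom. 22 (2013), 773–793.

[GG12] N. Giansiracusa and A. Gibney, *The cone of type A, level one conformal blocks divisors*, Adv. Math. 231 (2012), 798–814; arXiv:1105.3139.

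[Hor55] A. Horn, *A characterization of unions of linearly independent sets*, J. London Math. Soc. 30 (1955), 494–496.

[How05] B. Howard, *Matroids and geometric invariant theory of torus actions on flag spaces*, arXiv:math/0511608.

[Nak97] A. Nakayashiki, *On the Thomae formula for $Z_N$ curves*, Publ. Res. Inst. Math. Sci. 33 (1997), 987–1015.

[RV09] R. Rimányi and A. Varchenko, *Conformal blocks in the tensor product of vector representations and localization formulas*, arXiv:0911.3253.

[TUY89] A. Tsuchiya, K. Ueno, and Y. Yamada, *Conformal field theory on universal family of stable curves with gauge symmetries*, Adv. Stud. Pure Math. 19 (1989), 459–566.
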